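\documentclass[twocolumn,prl,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Homeostasis and chaotic synchronization of adaptive pulse-coupled oscillators at arbitrarily strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that two heterogeneous populations of pulse-coupled oscillators with synaptic depression keep a finite activity, and synchronize in irregular bursts, as the coupling $G$ grows. We give a rigorous theory of this limit for the mean-field equations. For all positive synaptic parameters, the time-averaged fields of every solution are bounded independently of $G$, and any unbalanced current must be delivered at almost perfect synchrony. For the parameters of the simulations, the asynchronous state is linearly unstable at all large $G$. For narrowly peaked frequency distributions, we construct chaotic sequences of synchronous bursts at every large $G$.
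\end{abstract}

\maketitle

A large population of simple oscillators can behave irregularly as a whole. Such collective chaos (CC) has been found numerically in pulse-coupled networks with two populations~\cite{olmi}, delay~\cite{pazo}, heterogeneous frequencies~\cite{luccioli}, or synaptic plasticity~\cite{pittorino}. Global theorems on the mean-field dynamics are much scarcer, and mainly concern identical oscillators~\cite{mauroy}.

Strong coupling raises the further question of why the activity stays finite. The standard answer is a balance between excitation and inhibition~\cite{vv}. Short-term depression (STD)~\cite{tsodyks} makes it possible without strong external currents, both in spiking~\cite{pt} and in rate networks~\cite{angulo}. For stochastic units, there are limit theorems on balanced states~\cite{maclaurin} and a local stability criterion in the presence of STD~\cite{cormier}.

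Mato, Politi, and Torcini~\cite{mpt} discovered a regime that escapes this picture. In their network the asynchronous regime (AR) gives way to CC. The mean currents no longer cancel, and yet the fields appear to remain finite as the coupling $G$ increases. They attributed this to a homeostatic mechanism: pulses arrive when the neurons are synchronized near threshold, where the phase response curve (PRC) vanishes. They computed the AR analytically. Its instability, the finiteness of the fields in the chaotic regime, and the chaos itself were inferred from simulations, and a theory was left as an open problem.

In this Letter, we prove that homeostasis is more general than was observed. It holds for every solution, every coupling strength, and all positive synaptic parameters. We also prove that imbalance forces synchrony, and that the AR is unstable at all large $G$. Finally, for a different choice of frequency distributions, we prove that chaotic synchronization exists.

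\paragraph*{Network Model.}
We use the model of Ref.~\cite{mpt}. A neuron of the excitatory ($a=e$) or inhibitory ($a=i$) population has a phase $\phi\in[0,1)$, with
\begin{equation}
\dot\phi=\omega+GC^aZ(\phi),\qquad Z=16\phi^2(1-\phi)^2 .
\label{model}
\end{equation}
At $\phi=1$ it fires and restarts from $0$. The frequencies are quenched, with density
\begin{equation}
Q^a(\omega)\propto\exp\left[-(\omega-\omega^a_m)^{-1}(\omega^a_M-\omega)^{-1}\right]
\label{freq}
\end{equation}
on $(\omega_m^a,\omega_M^a)$, where $\omega^a_m>0$. The currents are
\begin{equation}
C^a=g^a_eE^a-g^a_iI .
\end{equation}
Each excitatory neuron has an efficacy $x\in[0,1]$. It recovers as $\dot x=\gamma(1-x)$ and is multiplied by $1-u$ at each spike of that neuron.

We work in the thermodynamic limit, where each population is a probability ensemble and the fields are locally integrable functions. The integral of $E^i$ ($I$) over a time interval is the mean number of spikes fired there by an excitatory (inhibitory) neuron. The field $E^e$ weights each excitatory spike by the efficacy just before it. Initial data with bounded phase densities generate unique global solutions~\cite{supp}.

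The \emph{reference parameters} are those of Ref.~\cite{mpt}: $g^e_e=g^i_e=1$, $g^e_i=1/2$, $g^i_i=2$, $u=1/2$, $\gamma=0.35$, and supports $[0.1997,1.8003]$ for $Q^e$ and $[0.81,2.19]$ for $Q^i$.

Brackets denote an average over a time window of length $T$, and an overbar a population average. Since $\sin^2\pi\phi\le Z(\phi)$, the order parameter $R^a=|\overline{\exp(2\pi{\rm i}\phi)}|$ obeys
\begin{equation}
1-R^a\le 2\overline{Z}^a .
\label{RZ}
\end{equation}

\paragraph*{Analytical Results.}
We first state the results, whose complete proofs are in the Supplemental Material~\cite{supp}. The main one concerns the fields.

\begin{theorem}
Fix any positive $g^a_e,g^a_i,\gamma$, any $u\in(0,1]$, and any two densities of the form (\ref{freq}). There is a constant $K$ such that
\begin{equation}
\langle E^e\rangle+\langle E^i\rangle+\langle I\rangle\le K
\end{equation}
for every $G>0$, every solution, and every window of length $T\ge\max(1,G)$.
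\end{theorem}

No stationarity or balance is assumed, so the theorem covers the chaotic regime of Ref.~\cite{mpt}. STD cannot be dropped: with $u=0$ and otherwise the reference parameters, there is a stationary solution with $E^i$ of order $G$.

The second result locates the unbalanced part of the current.

\begin{theorem}
In the setting of Theorem 1, with $T\ge G\ge1$ and a suitable $K$,
\begin{equation}
|\langle C^a\overline Z^a\rangle|\le K/G .
\label{oneoverG}
\end{equation}
Moreover, for $0<\epsilon\le1$ and any function $\vartheta(t)$ with $|\vartheta|\le1$ and $|\dot\vartheta|\le G^{2/3}$,
\begin{equation}
\left|\left\langle\vartheta\, C^a\min(1,\overline Z^a/\epsilon)\right\rangle\right|\le K\epsilon^{-1}G^{-1/3}.
\label{tight}
\end{equation}
\end{theorem}

Thus, away from synchrony, excitation and inhibition cancel down to a time resolution $G^{-2/3}$. Setting $\vartheta=1$ and using Eq.~(\ref{RZ}) gives
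\begin{equation}
\left\langle|C^a|\,\mathbf 1_{\{R^a>1-2\epsilon\}}\right\rangle\ge|\langle C^a\rangle|-K\epsilon^{-1}G^{-1/3}.
\end{equation}
If $G\langle C^a\rangle$ diverges linearly, a finite fraction of all spikes must therefore arrive when $R^a$ is arbitrarily close to $1$. This is the mechanism proposed in Ref.~\cite{mpt}. Note that the $1/G$ law (\ref{oneoverG}) weights the PRC by the signed current. With positive weights it cannot hold for all solutions, since the AR violates it. That state is, however, unstable.

\begin{theorem}
For the reference parameters and all sufficiently large $G$, every AR is linearly unstable. It has a mode ${\rm e}^{\lambda t}$ with ${\rm Re}\,\lambda$ bounded below by a positive constant and ${\rm Im}\,\lambda$ of order $\sqrt G$.
\end{theorem}

We finally turn to chaos. A \emph{volley} is a short event in which each neuron of a group fires once. Let $Z^a_c=\langle E^a\overline Z^a\rangle/\langle E^a\rangle$ and $R^a_c=\langle E^aR^a\rangle/\langle E^a\rangle$ be the averages conditioned on the arrival of excitatory spikes.

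\begin{theorem}
Keep the reference values of $g^a_e,g^a_i,u,\gamma$. For every sufficiently large $G$ there is $\delta>0$ with the following property. Let $4/5$ of the excitatory frequencies lie within $\delta$ of $1$, the others within $\delta$ of $0.5$, and the inhibitory ones within $\delta$ of $0.9$, with arbitrary densities. Then every sequence $\sigma_1,\sigma_2,\ldots\in\{1,2\}$ is realized by a solution made of consecutive episodes, each shorter than $4$ time units. Episode $l$ contains $2\sigma_l+2$ volleys of the whole inhibitory population. Its first two are less than $0.15$ apart if $\sigma_l=1$, and more than $0.3$ apart if $\sigma_l=2$. Over long windows, $1-R^a_c\le2Z_c^a\le K/G$.
\end{theorem}

At least $2^{\lfloor T/4\rfloor}$ histories of the field $I$ can hence be distinguished in a time $T$. The macroscopic dynamics has a positive topological entropy, bounded below uniformly in $G$.

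\paragraph*{The Homeostatic Mechanism.}
We now outline why Theorem 1 holds. STD bounds $\langle E^e\rangle$, but a type-I neuron with a drive of order $G$ still fires at a rate of order $\sqrt G$. A strong mean inhibition does not by itself prevent this, because a neuron near threshold does not feel it. One must exclude fast sequences of bursts in which the neurons evade inhibition each time.

First, inhibition tracks excitation at all time scales. This is expressed by a differential inequality for a regularized mean voltage of the inhibitory population.

Second, evading inhibition requires a tuned frequency. Suppose that around a given spike the population activity exceeds the excitatory drive by a factor of order $1/h$, at every scale. Then a neuron whose frequency is lower by $h$ loses a full cycle. Spike counts increase with frequency, so these losses telescope across a heterogeneous population. This bounds the rate of all but the fastest neurons in terms of their drive.

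Third, the fastest neurons are too few to sustain themselves, and depend on the resources of slower ones. We show that a slow neuron can fire in the middle of a long, fast sequence only if its frequency is tuned with exponential accuracy. This makes the contribution of the edge of $Q^a$ summable.

\paragraph*{Conclusions.}
Depression, inhibition, and heterogeneity together keep the activity of this network finite at any coupling, whatever its dynamics. At large $G$, currents either cancel or are delivered at synchrony.

Theorems 1--3 apply to the very distributions simulated in Ref.~\cite{mpt}. Theorem 4 does not: its peak width depends on $G$, and its chaotic set is not shown to attract. A proof that the attractor is chaotic for the broad reference distributions is still missing. The annealed model and finite-size corrections are not treated here.

\begin{thebibliography}{99}
\bibitem{olmi} S. Olmi, A. Politi, and A. Torcini, Europhys. Lett. \textbf{92}, 60007 (2010).
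\bibitem{pazo} D. Paz\'o and E. Montbri\'o, Phys. Rev. Lett. \textbf{116}, 238101 (2016).
\bibitem{luccioli} S. Luccioli and A. Politi, Phys. Rev. Lett. \textbf{105}, 158104 (2010); E. Ullner and A. Politi, Phys. Rev. X \textbf{6}, 011015 (2016).
\bibitem{pittorino} F. Pittorino, M. Ib\'a\~nez-Berganza, M. di Volo, A. Vezzani, and R. Burioni, Phys. Rev. Lett. \textbf{118}, 098102 (2017).
\bibitem{mauroy} A. Mauroy and R. Sepulchre, arXiv:1102.4511; J. A. Carrillo, X. Dou, P. Roux, and Z. Zhou, arXiv:2404.13703.
\bibitem{vv} C. van Vreeswijk and H. Sompolinsky, Science \textbf{274}, 1724 (1996).
\bibitem{tsodyks} M. Tsodyks, K. Pawelzik, and H. Markram, Neural Comput. \textbf{10}, 821 (1998).
\bibitem{pt} A. Politi and A. Torcini, Chaos \textbf{34} (2024), arXiv:2401.12559.
\bibitem{angulo} D. Angulo-Garcia and A. Torcini, arXiv:2510.17492.
\bibitem{maclaurin} J. MacLaurin and P. Vilanova, arXiv:2412.17273; C. Qui\~ninao and J. Touboul, arXiv:2501.11769.
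\bibitem{cormier} Q. Cormier, E. L\"ocherbach, and V. Schmutz, arXiv:2607.16017.
\bibitem{mpt} G. Mato, A. Politi, and A. Torcini, \emph{Chaotic synchronization in adaptive networks of pulse-coupled oscillators}, arXiv:2407.08453.
\bibitem{supp} See the Supplemental Material below.
\bibitem{ek} G. B. Ermentrout and N. Kopell, SIAM J. Appl. Math. \textbf{46}, 233 (1986).
\bibitem{hartman} P. Hartman, \emph{Ordinary Differential Equations} (Wiley, 1964), Chap. XI.
\bibitem{gg} M. Giaquinta and E. Giusti, Acta Math. \textbf{148}, 31 (1982).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{abbott} L. F. Abbott and C. van Vreeswijk, Phys. Rev. E \textbf{48}, 1483 (1993).
\bibitem{ky} J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. \textbf{353}, 2513 (2001).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

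\section*{Supplemental material}

Below, $K$ and $c$ are positive constants that may change from line to line. They never depend on $G$, the solution, or the time window. We write $F[J]=\int_JF\,dt$ and
\[
\Omega=\max(1,\omega^e_M,\omega^i_M),\quad V^a=GC^a,\quad p^a=g^a_eE^a+\Omega/G,\quad \nu^e=E^i,\quad\nu^i=I .
\]
Thus $p^a$ is the drive of population $a$ and $\nu^a$ is its activity. The label $a$ is dropped when it is fixed.

\subsection{Driven neurons}

\subsubsection{Voltages and probes}

As for the theta neuron~\cite{ek}, we introduce the voltage $y=\int_{1/2}^\phi d\phi'/Z(\phi')$. It runs from $-\infty$ to $+\infty$ between two spikes, and
\begin{equation}
\dot y=\omega f(y)+V,\qquad f=1/Z .
\label{volt}
\end{equation}
The function $f$ is even, with $f(0)=1$, $(\sqrt f)'=4(2\phi-1)$, and $f''=16+16(2\phi-1)^2$. Therefore
\begin{equation}
|(\sqrt f)'|\le4,\qquad f''\ge16,\qquad f=1+k(y)y^2 ,
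\label{fprop}
\end{equation}
where $k(y)=\int_0^1(1-s)f''(sy)\,ds$ increases from $8$ to $16$ with $|y|$. Equation (\ref{volt}) keeps its form under the \emph{reversal} $y(t)\to-y(-t)$, $V(t)\to V(-t)$.

A \emph{probe} is a solution of Eq.~(\ref{model}), with any frequency in $(0,\Omega]$, that does not act on the network. Counting completed cycles, a probe cannot overtake one of equal or larger frequency. Let $n^a(\omega,J)$ be the number of spikes in $J=(s,t]$ of a probe reset at time $s$. It is nondecreasing in $\omega$, and any neuron of frequency $\omega$ fires $n$ or $n+1$ times in $J$.

\subsubsection{Rough bounds}

Integrating the equation for the efficacy gives, for each excitatory neuron,
\begin{equation}
u\sum_{\text{spikes in }J}x\le1+\gamma|J| .
\label{budget}
\end{equation}
For any $L>0$, the Pr\"ufer angle $\arctan(y/L)$~\cite{hartman} gains $\pi$ per cycle, at a speed at most $16\Omega L+Gp/L$. Hence
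\begin{equation}
\pi n(\omega,J)\le16\Omega L|J|+Gp[J]/L .
\label{pruefer}
\end{equation}
For $G\le1$, take $L=1$, first with $a=e$ and then with $a=i$. This proves Theorem 1 in that range. From now on $G\ge1$. The choices $L=G$, $G^{1/2}$, and $G^{3/4}$ give, in turn,
\begin{equation}
E^i[J]\le K\ \ (|J|\le1/G),\qquad n^e\le KG^{1/2}|J|,\quad n^i\le KG^{3/4}|J|\ \ (|J|\ge1).
\label{rough}
\end{equation}

\subsubsection{Existence of solutions}

Let the initial phase density at each frequency be at most $\rho_0$. Consider nonnegative trial fields bounded by $2\Omega\rho_0$ on a short interval $[0,t_0]$. Measure the distance $D$ between two trials by the supremum norm of their time integrals. The flux at threshold is $\omega$ times the density, and the flow changes densities by a factor at most $\exp(\|Z'\|_\infty\int|V|)\le2$. So the fields emitted in response obey the same bound.

A neuron that fires in either trial stays within $O(t_0)$ of threshold in both. Along its path, $Z$ and its total variation are $O(t_0)$. Integration by parts and Gronwall's lemma show that its phase, spike time, and efficacy at the spike differ by $O(t_0D)$ between the trials. For small $t_0$, depending on $G$ and $\rho_0$, the response map is thus a contraction. Its fixed point depends continuously on the initial efficacies. Equations (\ref{budget}) and (\ref{pruefer}) bound $\int|V|$, and hence the densities, on finite intervals, so the solution is global.

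\subsection{Bounded fields}

We shift the window to $[0,T]$, with $T\ge G\ge1$. All intervals lie in this window.

\subsubsection{Inhibition tracks the activity}

\begin{lemma}
There are a constant $\kappa>0$ and, for each population, an absolutely continuous function $\zeta$ on $[0,T]$ such that
\begin{equation}
\dot\zeta\ge16\Omega\zeta^2+\kappa G\nu^a-Gg^a_iI .
\label{track}
\end{equation}
\end{lemma}

\pf For $a=i$, take $\zeta=0$ and $\kappa\le g^i_i$. For $a=e$, let $\dot\xi=E^i-G\xi$ with $\xi(0)=0$. By Eq.~(\ref{rough}), $0\le\xi\le K$. For an inhibitory neuron, $w=y/G-g^i_e\xi$ satisfies
\[
\dot w\ge8\omega G(w+g^i_e\xi)^2+g^i_eG\xi-g^i_iI\ge cG(w^2+\xi)-g^i_iI .
\]
Let $X$ be the population average of $\arctan w$. Each spike lowers $\arctan w$ by $\pi$. The ratio $(w^2+\xi)/(1+w^2)$ is at least $\min(1,\xi)\ge c\xi$, and also at least $(2/\pi)^2\arctan^2w$. By Jensen's inequality, for some constant $c_1>0$,
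\[
\dot X\ge2c_1G(X^2+\xi)-(g^i_i+\pi)I .
\]
Set $\zeta=\varepsilon G(X+c_1\xi)$. Using $\xi^2\le K\xi$, we get
\[
\dot\zeta\ge(c/\varepsilon)\zeta^2+\varepsilon c_1GE^i-\varepsilon(g^i_i+\pi)GI .
\]
A small constant $\varepsilon$ gives Eq.~(\ref{track}). \epf

\subsubsection{Fragile spikes}

Let $t_-<t<t_+$ be consecutive spikes of a neuron of frequency $\omega$ and voltage $y$, and let $0<h<\omega$. Call the spike at $t$ \emph{$h$-fragile} if the probe of frequency $\omega'=\omega-h$ reset at $t_-$ does not fire before $t_+$.

Let $z$ be the voltage of that probe. Let $z^*$ be the voltage of the probe of frequency $\omega'$ that fires at $t_+$. By comparison, $z$ is finite on $(t_-,t]$ and $z^*$ is finite on $[t,t_+)$. The spike is $h$-fragile if
\begin{equation}
z(t)\le z^*(t).
\label{crit}
\end{equation}

Suppose the neuron fires $M\le n(\omega,J)+1$ times in $J$. Among its fragile spikes other than the first and last in $J$, select at least half, say $M'$, whose intervals $(t_-,t_+)$ are disjoint. Across each of these intervals the neuron completes two cycles, while an integer upper bound on the unwrapped phase of a slower probe rises by only one. Thus $n(\omega-h,J)\le M-M'$, and
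\begin{equation}
\#\{\text{spikes in $J$ that are $h$-fragile, first, or last}\}\le2[n(\omega,J)-n(\omega-h,J)]+4 .
\label{count}
\end{equation}

Call $t\in J$ \emph{$A$-guarded} if $\nu[J']\ge Ap[J']$ for every subinterval $J'\subset J$ containing $t$. The other points are covered by relatively open intervals on which this inequality fails. Every compact set of such points has a finite subcover of multiplicity at most two. This standard covering argument yields
\begin{equation}
\nu[\text{unguarded points of }J]\le2Ap[J].
\label{maximal}
\end{equation}

\begin{lemma}
If $t_\pm\in J$ and $t$ is $A$-guarded with $A=7\Omega/(\kappa h)$, the spike at $t$ is $h$-fragile.
\end{lemma}

\pf Put $b_0=3\Omega/h$, so that $(1+b_0)^2\omega'\le b_0^2\omega$ and $1+2b_0\le\kappa A$. On $(t_-,t)$, where $z<y$, define
\[
F=\max_{0\le b\le b_0}\left[(1+b)^2z-b^2y\right]\ge z .
\]
This is a $C^1$ function of $(z,y)$. At the maximizing $b$,
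\[
\dot F\le(1+2b)(\Omega+V)+S,\qquad S=(1+b)^2\omega'k(z)z^2-b^2\omega k(y)y^2 .
\]
If $z>0$, then $k(z)\le k(y)$, and either $(1+b)z=by$ or $b=b_0$. In both cases $S\le0$. If $z\le0$, then $b=0$ and $F=z$, so $S\le16\Omega\zeta^2$ whenever $F>\zeta$. Since $\Omega+V=Gp-Gg^a_iI$, Lemma 1 gives
\[
\dot F-\dot\zeta\le\kappa G(Ap-\nu)\qquad\text{wherever }F>\zeta .
\]
Just after $t_-$ we have $F=z<\zeta$. Suppose that $z(t)>\zeta(t)$, and let $s<t$ be the last time at which $F=\zeta$. Then $z(t)-\zeta(t)\le\kappa G\int_s^t(Ap-\nu)\le0$, a contradiction. Hence $z(t)\le\zeta(t)$. Equation (\ref{track}) is invariant under reversal, so also $\zeta(t)\le z^*(t)$. This proves Eq.~(\ref{crit}). \epf

\begin{lemma}
If $Q^a\ge q>0$ on $[\omega,\omega+\Delta]$ and $\Delta\le\omega$, then for every interval $J$,
\[
n^a(\omega,J)\le K+\frac{K\,p^a[J]}{q\Delta^2}.
\]
\end{lemma}

\pf Take $[\alpha,\beta]\subset[\omega,\omega+\Delta]$ and $h=(\beta-\alpha)/16$. Add the spikes of the neurons with frequencies in $[\alpha,\beta]$, with weights $1/Q^a\le1/q$. Use Eq.~(\ref{maximal}) for the unguarded spikes, and Lemma 2 with Eq.~(\ref{count}) for the guarded ones. The differences telescope, $\int_\alpha^\beta[n(\omega)-n(\omega-h)]d\omega\le hn(\beta)$, and so
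\[
n(\alpha)\le\frac{n(\beta)}8+4+\frac{Kp[J]}{q(\beta-\alpha)^2}.
\]
Iterate this along the points $\omega+\Delta(1-2^{-l})$, as in Ref.~\cite{gg}. The series $\sum_l8^{-l}4^l$ converges, and the remainder vanishes because $n(\omega+\Delta)$ is finite. \epf

\subsubsection{Slow neurons during fast activity}

Lemma 3 degenerates at the upper edge of $Q^a$, where we need a second source of fragility. A \emph{tick} is a closed time interval over which a solution of
\begin{equation}
\dot w=\pm\Omega f(w)+V^e ,
\label{tick}
\end{equation}
with either sign, crosses the whole real line. Reversal maps ticks to ticks. The next lemma is a nonlinear analogue of exponential decay in a spectral gap~\cite{ct}.

\begin{lemma}
Let an excitatory neuron of frequency $\omega$ fire at $t$, with earlier and later spikes. Let $U\ni t$ be an open interval in which some excitatory probe of frequency $\omega_1\ge\omega+\Delta$ does not fire, where $0<\Delta\le1$. Let $0<h\le\min(1,\omega)/2$. If $U$ contains at least $K\Delta^{-1}\ln(1/h)$ nonoverlapping ticks on each side of $t$, the spike is $h$-fragile.
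\end{lemma}

\pf Let $v$ be the voltage of the nonfiring probe. A neuron reset in $U$ stays below $v$ there, so $t$ is its only spike in $U$. By reversal and Eq.~(\ref{crit}), it suffices to show $z(t)\le v(t)$.

Suppose not. Then $v<z<y$ throughout the part of $U$ before $t$. Put $d=z-v$ and $\rho=(y-z)/d$. The second divided differences of $f$ are at least $8$, which gives
\begin{equation}
\dot\rho\ge hf(z)/d+8\omega d\,\rho(1+\rho).
\label{rho}
\end{equation}
From Eq.~(\ref{fprop}), $f(v)\ge4d^2-f(z)$ and $f(v)\ge f(z)-8d\sqrt{f(z)}$. Inserting these in $\dot d=\omega'f(z)-\omega_1f(v)$, we obtain
\begin{equation}
\dot d\le2\Omega f(z)-4\omega d^2,\qquad \dot d\le-\frac\Delta2f(z)+\frac{32\Omega^2}{\Delta}d^2 .
\label{dd}
\end{equation}
During a tick, $\ell=\mp(w-z)/d$ runs from $+\infty$ to $-\infty$. As $f(w)\le2f(z)+32\ell^2d^2$,
\[
-\dot\ell\, d\le3\Omega f(z)+32\Omega\ell^2d^2+\ell\dot d .
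\]
For $0\le\ell\le\omega/(8\Omega)$, the first bound in Eq.~(\ref{dd}) gives $-\dot\ell\le Kf(z)/d$. For $6\Omega/\Delta\le\ell\le12\Omega/\Delta$, the second gives $-\dot\ell\le Kd/\Delta^2$. Both ranges are crossed. So over each tick the integral of $f(z)/d$ is at least $c$, and that of $d$ is at least $c\Delta$.

By Eq.~(\ref{rho}), $\rho\ge ch$ after the first tick. Each further tick lowers the positive quantity $\ln(1+1/\rho)$ by at least $c\Delta$. There are thus fewer than $K\Delta^{-1}\ln(1/h)$ ticks before $t$, a contradiction. \epf

Let $A_0=(1+g^e_e/g^i_e)/g^e_i$. We \emph{mark} all excitatory spikes, and those inhibitory spikes that are $A_0$-guarded in $[0,T]$.

\begin{lemma}
The interval spanned by three marked spikes of one neuron contains a tick.
\end{lemma}

\pf For an excitatory neuron, reset a probe of frequency $\Omega$ at the first spike. It fires no later than the second.

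For an inhibitory neuron, let $t$ be the middle spike. Since $E^e\le E^i$, the choice of $A_0$ gives $-V^e[J']\ge Gp^i[J']$ for all intervals $J'\ni t$. Let $\dot W=\Omega f(W)-V^e$ with $W(t)=0$. For $s>t$,
\[
W(s)\ge\int_t^s[\Omega f(W)+Gp^i]>0 .
\]
Suppose the voltage $y$ of the neuron first meets $W$ at time $s$, and let $s_0>t$ be its last zero before $s$. Then $y(s)\le\int_{s_0}^s[\Omega f(W)+Gp^i]<W(s)$, which is absurd. So $W$ reaches $+\infty$ by the next spike. By reversal, it leaves $-\infty$ no earlier than the previous spike. Hence $w=-W$ provides a tick. \epf

\subsubsection{Proof of Theorem 1}

For large real $j$, set $\omega_j^a=\omega^a_M-[j(\omega^a_M-\omega^a_m)]^{-1}$. By Eq.~(\ref{freq}), $Q^a(\omega^a_j)$ lies between $c\,{\rm e}^{-j}$ and $K{\rm e}^{-j}$, and the fraction of neurons above $\omega_j^a$ is at most $K{\rm e}^{-j}$. Also $\omega^a_{j+1}-\omega^a_j\ge cj^{-2}$. Lemma 3 becomes
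\begin{equation}
n^a(\omega^a_j,J)\le K+Kj^4{\rm e}^jp^a[J].
\label{edge}
\end{equation}
We now bound the number $N_j^a$ of marked spikes in $[0,T]$ of any one neuron with $\omega\le\omega^a_j$. If ${\rm e}^j\ge G$, Eq.~(\ref{rough}) gives $N^a_j\le K{\rm e}^{3j/4}T$. So assume ${\rm e}^j<G\le T$.

Cut $[0,T]$ at the spikes of an excitatory probe of frequency $\omega^e_{j/2}$. By Eqs.~(\ref{budget}) and (\ref{edge}), this leaves at most $Kj^4{\rm e}^{j/2}T$ open blocks. Call an excitatory neuron \emph{slow} if its frequency is at most $\omega^e_{j/2-1}$. Lemma 4 applies to slow neurons in each block, with $h={\rm e}^{-j}$ and $\Delta=cj^{-2}$. It requires a number $m\le Kj^3$ of ticks on each side.

In each block, remove the initial and the final portion containing $2m+1$ marked spikes of the chosen neuron. Call the remaining interval, if any, a \emph{core}. By Lemmas 4 and 5, each spike of a slow neuron in a core is $h$-fragile, unless it is that neuron's first or last in $[0,T]$. Integrate Eq.~(\ref{count}) against the bounded density $Q^e$. The population average of the number of these spikes is at most
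\begin{equation}
Kh\,n^e(\omega^e_{j/2},(0,T])+4\le Kj^4{\rm e}^{-j/2}T ,
\label{slow}
\end{equation}
where we used $T\ge{\rm e}^j$. Applying Eq.~(\ref{edge}) to each core and adding the removed spikes,
\begin{equation}
N_j^a\le Kj^7{\rm e}^{j/2}T+Kj^4{\rm e}^j\,p^a[\text{cores}].
\label{Nj}
\end{equation}

Take first $a=e$. The contribution of slow neurons to $p^e[\text{cores}]$ is bounded by Eq.~(\ref{slow}). By Eq.~(\ref{budget}), the other neurons contribute at most $K{\rm e}^{-j/2}T$. The term $\Omega/G$ contributes at most $K{\rm e}^{-j}T$. Hence $N^e_j\le K{\rm e}^{3j/4}T$ for all large $j$. Summing over frequency shells gives $E^i[(0,T]]\le KT$. It also shows that the neurons above $\omega^e_j$ contribute at most $K{\rm e}^{-j/4}T$ to this integral.

Now take $a=i$. The last estimate, used at $j/2-1$, and Eq.~(\ref{slow}) give $p^i[\text{cores}]\le K{\rm e}^{-j/8}T$. So $N^i_j\le Kj^4{\rm e}^{7j/8}T$, which is summable against ${\rm e}^{-j}$. By Eq.~(\ref{maximal}), the unmarked spikes contribute at most $2A_0p^i[(0,T]]\le KT$. Therefore $I[(0,T]]\le KT$. Finally, $E^e\le E^i$. \epf

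\subsection{Balance and synchrony}

Averaging Eq.~(\ref{model}) gives $G\langle C\overline Z\rangle=\langle\nu\rangle-\overline\omega+O(1/T)$. Theorem 1 then implies Eq.~(\ref{oneoverG}).

For Eq.~(\ref{tight}), let $P(s,t)=\overline{1/f(y+s)}$. This function has no jumps at spikes, $P(0,t)=\overline Z$, and $\int P\,ds\le1$ because $dy/f=d\phi$. By Eq.~(\ref{fprop}), $|(1/f)'|\le8f^{-3/2}$ and $f(y)\le2f(y+s)+32s^2$. Thus
\[
|(\partial_t-V\partial_s)P|=\left|\overline{\omega f(y)(1/f)'(y+s)}\right|\le K(1+s^2P).
\]
For $L\ge1$, put $\Psi=\min(1,P/\epsilon)$ and $H(t)=\int_{-L}^0(1+s/L)\Psi\,ds$. Then $0\le H\le\int\Psi\,ds\le1/\epsilon$. Integration by parts in $s$ gives
\[
\dot H=V\left[\Psi(0,t)-\frac1L\int_{-L}^0\Psi\,ds\right]+O(L^2/\epsilon).
\]
Multiply by $\vartheta/G$, average, and integrate by parts in $t$:
\[
|\langle\vartheta C\,\Psi(0,\cdot)\rangle|\le\frac1\epsilon\left[\frac{\langle|C|\rangle}{L}+\frac{KL^2+G^{2/3}+2/T}{G}\right].
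\]
Theorem 1 and the choice $L=G^{1/3}$ complete the proof of Theorem 2. \epf

\subsection{Asynchronous regime}

\subsubsection{Stationary state}

We use the reference parameters and write $E=E^i$. In the AR, each neuron with $\omega+V>0$ fires periodically, with a uniformly distributed time shift. Its rate and its efficacy at the spikes are~\cite{mpt}
\[
r=\left[\int_0^1\frac{d\phi}{\omega+VZ}\right]^{-1},\qquad\frac1x=1+\frac{1}{2({\rm e}^{\gamma/r}-1)} .
\]
Rates diverge with $V$, so Theorem 1 bounds $V^e$ and $V^i$ from above. Some inhibitory neurons fire, since otherwise $V^i\ge0$. Hence $V^i>-2.19$.

Next, $V^e=V^i/4+G(E^e-E/4)$. Suppose $V^e\le0$. Then $r\le1.81$ and $x\ge2\gamma/(2\gamma+r)>0.27$. The identity gives $V^e>-0.55$, hence $E\ge c$, and hence $V^e>0$ for large $G$, a contradiction. It therefore suffices to treat sequences $G\to\infty$ along which $V^e>0$ and $V^i$ converge. The following estimates refer to the limit, where $E^e=E/4$ and $I=E/2$.

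For excitatory neurons, $r$, $rx$, and $r(1-x)$ increase with $\omega$, while $r/\omega$ and $rx/\omega$ do not increase. (For $rx$, note that $x$ is a concave function of $1/r$ that vanishes at $0$.) As $\overline\omega=1$, Chebyshev's correlation inequality gives, for increasing $\Phi(\omega)$,
\begin{equation}
\overline\Phi\le\overline{\Phi\psi}\big/\overline\psi\le\overline{\Phi\omega},\qquad\psi=r\text{ or }rx .
\label{cheb}
\end{equation}
The density $Q^e$ is symmetric, and its support was chosen in Ref.~\cite{mpt} to give a variance $1/12$. We use only that this is below $0.085$, so that $\overline{\omega^2}\le1.085$, $\overline{\omega^3}\le1.255$, and $\overline{\omega^3}-\overline{\omega^2}\le0.17$.

All inhibitory neurons fire. Indeed, the Cauchy--Schwarz inequality, the bound $({\rm e}^s-1)^{-1}\le1/s-1/2+s/12$, and two uses of Eq.~(\ref{cheb}) give
\[
4E\le\overline{r/x}\le\tfrac34E+1.085E^2/(2\gamma)+\gamma/24 .
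\]
Since $E\ge1$, this implies $E\ge2.08$ and $I\ge1.04$. If $V^i\le-0.81$, the bound $Z\ge\sin^2\pi\phi$ would instead give $r\le\sqrt{\omega(\omega-0.81)}$ and $I\le\sqrt{1.5\times0.69}<1.02$. So $V^i>-\omega^i_m$. In both populations $1/r$ is thus smooth in $\omega$, with nonzero derivative.

\subsubsection{Proof of Theorem 3}

We follow the linear response approach of Refs.~\cite{abbott,cormier}. A small input ${\rm e}^{\lambda t}$, with ${\rm Re}\,\lambda>0$, advances a spike due at $t$ by $\Gamma{\rm e}^{\lambda t}$. Here $\Gamma=\int_0^\infty{\rm e}^{-\lambda s}\tilde Z(s)\,ds$, and $\tilde Z(s)$ is $Z/(\omega+VZ)$ evaluated a time $s$ before the spike. Linearizing also the spike-to-spike recursion for $x$, the responses of $E^i$, $I$, and $E^e$ are
\[
\chi_{e,i}=\lambda\,\overline{r\Gamma},\qquad
\chi_x=\overline{r\Gamma\left[\lambda x-\gamma(1-x)\frac{1-{\rm e}^{-\lambda/r}}{1-\frac12{\rm e}^{-(\gamma+\lambda)/r}}\right]} .
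\]
A mode exists if $(1-G\chi_x)(1+2G\chi_i)+\frac12G^2\chi_e\chi_i=0$. With $\hat\chi=\lambda^2\chi/32$ and $\mu=-\lambda^2/(32G)$, this reads
\begin{equation}
\mu-\frac{\mu(\mu+\hat\chi_x)}{2\hat\chi_i}=\frac{\hat\chi_e}4-\hat\chi_x .
\label{char}
\end{equation}

The periodic function $\tilde Z$ equals $16\omega s^2-32\omega^2|s|^3+O(s^4)$ near $s=0$, and is smooth between spikes. Integration by parts gives
\[
\Gamma=32\omega\lambda^{-3}-192\omega^2\lambda^{-4}\coth(\lambda/2r)+O(\lambda^{-5}).
\]
Let ${\rm Im}\,\lambda\to\infty$, with ${\rm Re}\,\lambda$ in a compact subset of $(0,\infty)$. By the Riemann--Lebesgue lemma, the frequency average removes all positive powers of ${\rm e}^{-\lambda/r}$. Up to errors $o(1/\lambda)$,
\[
\hat\chi_i=c_i(1-k_i/\lambda),\qquad\hat\chi_x=c_x(1-k_x/\lambda),\qquad\hat\chi_e/4-\hat\chi_x=\alpha+\beta/\lambda .
\]
The inhibitory coefficients are $c_i=\overline{\omega r}$ and $k_i=6\overline{\omega^2r}/c_i$. The excitatory ones are
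\begin{align*}
c_x&=\overline{\omega rx}, & c_xk_x&=6\overline{\omega^2rx}+\gamma\,\overline{\omega r(1-x)},\\
\alpha&=\overline{\omega r(\tfrac14-x)}, & \beta&=\gamma\,\overline{\omega r(1-x)}-6\,\overline{\omega^2r(\tfrac14-x)} .
\end{align*}

We bound their limits. The mean inhibitory frequency is $1.5$, so $2c_i\ge1.5E$ and $k_i\ge9$. By Eq.~(\ref{cheb}), $c_x\le0.28E$ and $k_x\le6\times1.255+\gamma(4\times1.085-1)<9$. The function $r(\frac14-x)$ has zero mean and changes sign once, from negative to positive, so $\alpha>0$. Equation (\ref{cheb}) also gives $\alpha\le0.022E$ and
\[
\beta\ge\left(\tfrac34\gamma-\tfrac32\times0.17\right)E>0 .
\]

The function $\Lambda(\mu)=\mu-\mu(\mu+c_x)/(2c_i)$ has $\Lambda'\ge0.68$ on $[0,E/10]$. So $\Lambda(\mu_0)=\alpha$ has a simple positive root there, which persists for large finite $G$. Using the root at finite $G$, put $\lambda={\rm i}\sqrt{32G\mu_0}+z$. Then $\mu=\mu_0(1+2z/\lambda)+o(1/\lambda)$. The difference of the two sides of Eq.~(\ref{char}), multiplied by $\lambda$, converges locally uniformly on ${\rm Re}\,z>0$ to
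\[
2\mu_0\Lambda'(\mu_0)\,z-\beta-\frac{\mu_0}{2c_i}\left[\mu_0k_i+c_x(k_i-k_x)\right].
\]
This has a positive zero. Hurwitz's theorem provides a nearby root of Eq.~(\ref{char}) for all large $G$. \epf

\subsubsection{Absence of depression}

Let $u=0$ and $x=1$. The mean stationary rates $\overline r^{\,a}(V)$ are continuous, nondecreasing, and of order $\sqrt V$ for large $V$. For $E\ge3$, the equation $I=\overline r^{\,i}(G(E-2I))$ has a unique solution, continuous in $E$. It obeys $I\le E/2$ because $\overline r^{\,i}(0)=1.5$. Thus $3GE/4\le V^e\le GE$. For large $G$, the difference $\overline r^{\,e}(V^e)-E$ is positive at $E=cG$ and negative at $E=KG$. Its zero is a stationary solution with $E$ of order $G$.

\subsection{Chaotic bursts}

Call $\mathsf A$, $\mathsf B$, and $\mathsf I$ the groups of Theorem 4, with central frequencies $1$, $0.5$, and $0.9$. We first treat them as points, and then restore their widths.

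\subsubsection{One cycle}

Put $Y=y/G$ and $\tau=16Gt$. A volley leaves the phase of its emitter unchanged and shifts the other groups as follows.
\begin{itemize}
\item $\mathsf A$, with mean efficacy $x$, adds $0.8x$ to $Y_{\mathsf B}$ and $0.8$ to $Y_{\mathsf I}$.
\item $\mathsf B$, with mean efficacy $x'$, adds $0.2x'$ to $Y_{\mathsf A}$ and $0.2$ to $Y_{\mathsf I}$.
\item $\mathsf I$ subtracts $1/2$ from $Y_{\mathsf A}$ and $Y_{\mathsf B}$.
\end{itemize}
Between volleys, the equation for $\arctan Y$ converges uniformly, as $G\to\infty$, to that given by $dY/d\tau=\omega Y^2$. The formulas below hold up to errors that vanish uniformly in this limit.

Let $\mathcal S$ be the following set of states. The phases of $(\mathsf A,\mathsf B,\mathsf I)$ are within $0.01$ of $(0.5,0.25,0.45)$. The efficacy of $\mathsf B$ is in $[0.2,0.42]$. The efficacy $x$ that $\mathsf A$ will have at its next spike is in $[0.46,0.53]$.

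Starting from $\mathcal S$, group $\mathsf A$ fires first, and $\mathsf I$ follows after $\tau=1/0.72$. This leaves $Y_{\mathsf A}=-1.22$ and
\[
Y_{\mathsf B}=2\eta=\frac{0.8}{1/x-5/9}-\frac12\le0.102 ,
\]
which vanishes at $x_c=45/97$. Let $\theta=2(1-\phi_{\mathsf B})$ be the time that $\mathsf B$ now needs to reach threshold freely. At any fixed distance from $x_c$, we have $\theta\to2$ for $x<x_c$ and $\theta\to0$ for $x>x_c$.

Suppose $\theta\le1/2$, so that $\eta\ge0$ in the limit. Then $\mathsf B$ fires next, with $x'\in[0.3,0.6]$. Just before, $Y_{\mathsf I}=-\eta/0.9$ and $Y_{\mathsf A}=-\eta/(1+\eta/1.22)$. Just after, $0.009\le Y_{\mathsf A}\le0.12-0.95\eta$. Group $\mathsf I$ fires again after $\tau=1/(0.18-\eta)$, at which time
\[
\frac1{Y_{\mathsf A}}\ge\frac1{0.12-0.95\eta}-\frac1{0.18-\eta}>2.5 .
\]
This volley leaves $Y_{\mathsf A}<-0.1$ and $Y_{\mathsf B}<-0.5$, so all three phases are $O(1/G)$.

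The cycle ends half a time unit later. The phases are then $(0.5,0.25,0.45)$, the efficacy of $\mathsf B$ is in $[0.28,0.413]$, and $x$ has become
\[
M_\theta(x)=1-(1-x/2)\,{\rm e}^{-\gamma(1+\theta)} .
\]

\subsubsection{Episodes}

Let $\Theta_1=[0.07,0.14]$ and $\Theta_2=[0.31,0.38]$. An episode of type $\sigma$ begins with a cycle with $\theta\in\Theta_\sigma$, which forces $x\to x_c\simeq0.4639$. It continues with $\sigma$ further cycles. As $\theta$ crosses $\Theta_\sigma$, the successive values of $x$ cross the intervals (rounded to four decimals)
\begin{align*}
\sigma=1:&\quad[0.4719,0.4847]\to[0.4616,0.4661],\\
\sigma=2:&\quad[0.5144,0.5262]\to[0.4766,0.4807]\to[0.4632,0.4647].
\end{align*}
The intermediate intervals lie above $x_c$, so each arrow is the map $M_0$. Every cycle ends in the interior of $\mathcal S$. Both final intervals contain $X_c=[x_c-10^{-4},x_c+10^{-4}]$ in their interior.

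Episodes also contract each group. A volley multiplies a small phase difference within a receiving group by $f(y_{\rm before})/f(y_{\rm after})$. By the formulas above, $|y_{\rm before}|\le KG$ and $|y_{\rm after}|\ge cG$, so this factor is bounded. The one exception is the first inhibitory volley of the episode acting on $\mathsf B$, where the factor is $O(G^2)$.

The factor is $O(G^{-2})$ whenever the receiver is away from threshold. This happens to $\mathsf B$ and $\mathsf I$ at each volley of $\mathsf A$, hence at least twice. It happens to $\mathsf A$ at the first volley of $\mathsf B$. The product over an episode is therefore $O(G^{-2})$ for each group. Fix $G$ so large that these products are below $1/4$ and all the strict inclusions above hold.

\subsubsection{Proof of Theorem 4}

Attach to each group a reference probe with the central frequency. Let the members start within a phase distance $\varrho$ of it, with a bounded density. Define $\mathcal S$, $x$, and $\theta$ through the reference probes and the mean efficacies, read off between volleys.

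Let $\varrho,\delta\to0$ at fixed $G$. The volleys of the point model are separated in time, and each delivers a bounded total input. While a group crosses threshold, its $Z$ and $Z'$ tend to zero. Each member thus fires once, within a vanishing time. By Eq.~(\ref{volt}), the other voltages undergo the shifts of the point model. The efficacy equation is affine, so the mean efficacies follow that model too. By induction over the at most twelve volleys, an episode converges uniformly to the point dynamics.

The derivative of a final phase with respect to the initial one is $\exp\int VZ'\,dt$. For a receiver, $d\ln Z/dt=VZ'+\omega Z'/Z$, so this derivative converges uniformly to the product estimated above. The derivative with respect to $\omega$ is bounded by a number $K_G$ that depends only on $G$. After an episode, each member is therefore within $\varrho/2+K_G\delta$ of its reference. Choose $\varrho$ small, and then $\delta\le\varrho/(2K_G)$ small. The bound $\varrho$ on the widths is then restored after every episode.

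We conclude with the crossing argument for topological horseshoes~\cite{ky}. Take a curve of initial states in $\mathcal S$, obtained by varying the efficacy of $\mathsf A$, along which $x$ crosses $X_c$. Along it, $\theta$ varies continuously from above $1/2$ to below $0.07$. For either $\sigma$, there is a closed subcurve on which $\theta$ crosses $\Theta_\sigma$ while staying in it. After the episode, its image again contains a curve in $\mathcal S$ along which $x$ crosses $X_c$. Repeating this for $\sigma_1,\sigma_2,\ldots$ gives nested compact parameter intervals. Any point of their intersection realizes the whole sequence. An episode lasts $\sigma+1+\theta+o(1)<4$, and its first two inhibitory volleys are $\theta+o(1)$ apart.

No inhibition acts during an excitatory volley, and no phase advances by more than $1$. Equation (\ref{model}) then gives $G\int E^a\overline Z^a\,dt\le1$ for each such volley, while $\int E^a\,dt\ge c$. Hence $Z_c^a\le K/G$, and Eq.~(\ref{RZ}) gives the bound on $R_c^a$. \epf

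\end{document}
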